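\documentclass[12pt, a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bfseries A short proof of the Bernstein-von Mises theorem at rate $n^{-3/2}$ for frequency estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic signal of unknown frequency and shape is observed in Gaussian white noise on $[0,n]$.
Serra recently proved that, for suitable product priors that are invariant under time shifts of the shape, the marginal posterior for the frequency is asymptotically normal at rate $n^{-3/2}$.
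We give a short and elementary proof of this theorem.
To localise the frequency, we shift the true signal by the period of a competing signal, which leaves a single integer to be determined.
To control the random remainder in the likelihood expansion, we average it, using that its main part is independent of the posterior for the shape at the true frequency.
Neither chaining nor a general contraction theorem is needed.
The argument works under weaker hypotheses than the original one.
For Serra's adaptive prior it covers every shape with smallest period 1 and a square integrable derivative, whereas Sobolev smoothness above $3/2$ was required before.
\end{abstract}

\textbf{Keywords:}
Bernstein-von Mises theorem,
frequency estimation,
Gaussian white noise model,
integrated likelihood,
random series prior,
semi-parametric Bayes.

\medskip

\textbf{Subject Classifications:} Primary 62G20; secondary 62F15.

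\section{Introduction}\label{sec:intro}

The brightness of a variable star and the laser echo of a vibrating object are examples of periodic signals whose frequency is of interest and whose waveform is not known in advance~\cite{Hall:2000,Lavielle:2005}.
A standard model for such data is
\begin{equation}\label{eq:model}
dY_t=f(\tau t)\,dt+dW_t,\quad t\in[0,n],
\end{equation}
where $W$ is a standard Brownian motion, $\tau>0$ is the \emph{frequency}, and the 1-periodic function $f$ is the \emph{shape}.
For a known shape, the frequency can be estimated at rate $n^{-3/2}$~\cite{Ibragimov:1981}.
Golubev~\cite{Golubev:1988} constructed an efficient estimator for an unknown shape, and Castillo~\cite{Castillo:2007} obtained second-order efficiency.

On the Bayesian side, the counterpart of efficiency is a Bernstein-von Mises theorem for the marginal posterior.
General semi-parametric theorems of this type are in~\cite{Bickel:2012,Castillo:2012,Castillo:2015}, and a recent approach through Stein's method is in~\cite{Rosa:2026}.
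For model~\eqref{eq:model} such a theorem was proved by Serra~\cite[Theorem~3]{Serra:2026}: if $(\tau_0,f_0)$ is the truth, the posterior for $n^{3/2}(\tau-\tau_0)$ is close in total variation to a normal law with variance $12/\|f_0'\|^2$.
We know of no other proof of this result.

The proof in~\cite{Serra:2026} has three main parts.
Contraction for the signal is derived from the testing theory of~\cite{Ghosal:2007}.
It is converted into contraction for the frequency and the shape by two trigonometric lemmas and an analysis, in five cases, of the rational approximations to $\tau/\tau_0$.
Finally, the likelihood is expanded uniformly over the remaining parameters, with the help of Dudley's entropy bound.

In this paper we keep that plan and give a shorter argument for each part.

First, contraction for the signal follows from Jensen's inequality and one union bound over a grid (Proposition~\ref{prop:contraction}).
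This is the usual argument of~\cite{Ghosal:2000,Shen:2001}, written out directly for the Gaussian likelihood, and we claim no novelty for it.

Second, if a signal with period $1/\tau$ is close to the true signal, then the true signal is almost invariant under shifts by $j/\tau$, for all $j\le n\tau/2$.
Hence all the numbers $j\tau_0/\tau$ are close to integers, which forces $\tau_0/\tau$ to be very close to an integer $q$.
The shape is then close to $f_0(q\,\cdot)$, and the prior rules out $q\ge2$ (Proposition~\ref{prop:localisation}).
Comparing signals with their shifts is an idea of~\cite[Lemma~5]{Serra:2026}, where it is applied to both signals, harmonic by harmonic.
Applying it only to the true signal, as a whole, removes the rational approximations, the case analysis and both trigonometric lemmas.

Third, we do not bound the random remainder of the expansion uniformly.
At the true frequency, the posterior for the shape depends on the noise only through its projection on a finite-dimensional space of $1/\tau_0$-periodic functions.
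Up to a negligible term, the remainder depends on the orthogonal part of the noise.
The two parts are independent, so Fubini's theorem reduces the problem to the exponential moment of a single normal variable.
A similar splitting of the noise underlies the heuristics of~\cite[Section~2]{Dalalyan:2006} for point estimation of a shift.
Comparing the likelihoods at $(\tau,f)$ and $(\tau_0,f)$, and then integrating out $f$, goes back to~\cite{Castillo:2012}; see also~\cite{Bickel:2012}.

Two further ideas are taken from~\cite{Serra:2026}.
One is to localise the posterior on a product of frequencies and shapes.
The other is that a shift-invariant prior allows the observation window to be centred at the origin.

The shorter proof also gives more.
Let $\bar k_n$ bound the degree of the shapes and let $\epsilon_n$ be the contraction rate.
The condition $n^{1/2}\bar k_n\epsilon_n^2\to0$ of~\cite{Serra:2026} is replaced by the weaker condition $\bar k_n\epsilon_n\to0$ (Theorem~\ref{theo:BvM}).
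As a result, the theorem holds for the adaptive prior of~\cite{Serra:2026} for every Sobolev smoothness $\alpha\ge1$ (Corollary~\ref{cor:example}).
The range $1\le\alpha\le3/2$ was left open in~\cite[Section~7]{Serra:2026}.

Sections~\ref{sec:prelim} and~\ref{sec:problem} set up the notation and the model.
Section~\ref{sec:contraction} treats contraction, Section~\ref{sec:examples} the adaptive prior, and Section~\ref{sec:BvM} the limit theorem; Section~\ref{sec:discussion} has some closing comments.
The proof of Theorem~\ref{theo:BvM} consists of Appendices~\ref{app:problem}, \ref{app:contraction} and~\ref{app:BvM}, and uses no result of~\cite{Serra:2026}.
Appendix~\ref{app:examples} is needed only for Corollary~\ref{cor:example}.

\section{Preliminaries}\label{sec:prelim}

A shape is a real 1-periodic function $g$ with $\|g\|^2=\int_0^1g^2<\infty$, and $\bar g=\int_0^1g$ is its mean.
Its coordinates are taken in the orthonormal basis $\varphi_0=1$, $\varphi_i=\sqrt2\cos(2\pi i\,\cdot)$, $\varphi_{-i}=\sqrt2\sin(2\pi i\,\cdot)$, $i\ge1$.
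We write $g_{[k]}$ for the projection of $g$ on the span of the $\varphi_i$ with $|i|\le k$.
If $g=g_{[k]}$, we write $\deg g\le k$; in that case $\|g'\|\le2\pi k\|g\|$.

Let $\mathcal{W}_1$ be the set of absolutely continuous shapes with $\|g'\|<\infty$, and let $\mathcal{F}$ be the set of non-constant shapes whose smallest positive period is 1.
For an integer $p\ge2$, let $d_p(g)$ be the distance in $\|\cdot\|$ from $g$ to the shapes with period $1/p$.
Thus $d_p(g)^2$ is the sum of the squared coordinates of $g$ whose index is not divisible by $p$.
As in~\cite{Golubev:1988,Serra:2026}, for $h\in(0,1]$ we put
\[
\Xi(h)=\big\{g:\ d_p(g)^2\ge h\|g-\bar g\|^2>0\text{ for all }p\ge2\big\}.
\]
All these sets and norms are invariant under the time shifts $g\mapsto g(\cdot+c)$.

Inequalities are meant for all large $n$.
The symbol $\lesssim$ hides a constant that may depend on the truth and on the constants in the hypotheses, but not on $n$ or on the parameters $(\tau,f)$.

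\section{Statement of the problem}\label{sec:problem}

The data $X^{(n)}=(Y_t:t\in[0,n])$ follow~\eqref{eq:model}, with true parameters $\tau_0>0$ and $f_0\in\mathcal{F}\cap\mathcal{W}_1$.
We write $\mathbb{P}$ and $\mathbb{E}$ for probability and expectation under the truth, and
\[
\mathcal{I}_0=\frac{\|f_0'\|^2}{12},\qquad
\Delta_n=\frac1{n^{3/2}}\int_0^n\Big(t-\frac n2\Big)f_0'(\tau_0t)\,dW_t.
\]
Throughout, the prior on $(\tau,f)$ is a product $\Pi=\Pi_\tau\times\Pi_f$.
The law $\Pi_\tau$ on $(0,\infty)$ has a density $\pi_\tau$ that is continuous and positive at $\tau_0$.
The law $\Pi_f$ lives on the trigonometric polynomials and may depend on $n$.
It is \emph{stationary}: if $f\sim\Pi_f$, then $f(\cdot+c)\sim\Pi_f$ for every $c\in\mathbb{R}$.

\subsection{The origin of time}\label{sec:problem:origin}

We begin with the reduction of~\cite[Proposition~4]{Serra:2026}.
If time is measured from $n/2$, the window becomes $J=[-n/2,n/2]$ and the signal becomes $\tilde f(\tau\,\cdot)$, with $\tilde f=f(\cdot+\tau n/2)$.
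Given $\tau$, the shape $\tilde f$ has prior law $\Pi_f$, by stationarity, so $(\tau,\tilde f)$ has law $\Pi$.
The marginal posterior for $\tau$ is therefore the one obtained from model~\eqref{eq:model} on $J$, with the same prior and with true shape $f_0(\cdot+\tau_0n/2)$.

\emph{From now on we work on $J$, and write $f_0$ for this shifted shape.}
The shift depends on $n$.
This does no harm, because all hypotheses and constants below are the same for all time shifts of $f_0$.

Let $|\cdot|_n$ and $\langle\cdot,\cdot\rangle_n$ be the norm and inner product of $L^2(J)$, and put
\[
g_\tau(t)=g(\tau t),\qquad\theta_0=(f_0)_{\tau_0},\qquad W(u)=\int_Ju\,dW\sim N(0,|u|_n^2).
\]
For absolutely continuous $u$ we define $W(u)$ path by path, through integration by parts.
This version is linear in $u$ and makes the integrands below jointly measurable.
By the Cameron-Martin formula~\cite[Appendix~II]{Ibragimov:1981}, the log-likelihood ratio with respect to the truth is
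\begin{equation}\label{eq:loglik}
\ell(\tau,f)=W(f_\tau-\theta_0)-\tfrac12|f_\tau-\theta_0|_n^2,
\end{equation}
and the posterior $\Pi(\cdot\mid X^{(n)})$ is the probability measure proportional to $e^{\ell}\,d\Pi$.

\subsection{Information about the frequency}\label{sec:problem:information}

For $s\in\mathbb{R}$ and $g\in\mathcal{W}_1$, write
\[
\tau_s=\tau_0+sn^{-3/2},\qquad Dg(t)=n^{-3/2}\,t\,g'(\tau_0t).
\]
Then $Dg$ is the derivative of $s\mapsto g_{\tau_s}$ at zero, and $\Delta_n=W(Df_0)$.
The next lemma collects the calculus that we need; compare~\cite[Proposition~1]{Serra:2026}.

\begin{lemma}\label{lemma:calculus}
Let $g$ be a shape, and let $\tau,\sigma,\tau_s\ge1/n$.
\begin{enumerate}[label=(\roman*)]
\item If $I$ is an interval of length $m\ge1/\tau$, then $\frac m2\|g\|^2\le\int_Ig_\tau^2\le2m\|g\|^2$.
\item If $g\in\mathcal{W}_1$, then $|Dg|_n\le\|g'\|$ and $|g_\tau-g_\sigma|_n\le n^{3/2}|\tau-\sigma|\,\|g'\|$.
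If $g$ is a trigonometric polynomial, then $|g_{\tau_s}-g_{\tau_0}-sDg|_n\le s^2n^{-1/2}\|g''\|$.
\item If $g\in\mathcal{W}_1$ and $v\in L^2(J)$ has period $1/\tau_0$, then $|\langle Dg,v\rangle_n|\lesssim n^{-1}\|g'\|\,|v|_n$.
Moreover, $|Df_0|_n^2\to\mathcal{I}_0$.
\end{enumerate}
\end{lemma}

In particular, $\Delta_n$ converges in distribution to $N(0,\mathcal{I}_0)$.

\section{Contraction of the posterior}\label{sec:contraction}

Let $\bar k_n\to\infty$ be integers, let $\epsilon_n\to0$ be positive, let $h_n\in(0,1]$, and let $a\ge1$ be a constant.
Define the sieve
\[
S_n=\big\{(\tau,f):\ 2/n\le\tau\le n^a,\ \deg f\le\bar k_n,\ \|f\|\le n^a,\ f\in\Xi(h_n)\big\}.
\]
Our conditions on the prior are
\begin{gather}
\bar k_n\log n\lesssim n\epsilon_n^2,\qquad\epsilon_n^2=o(h_n),\label{eq:rates}\\
\Pi_f\big(\|f-f_0\|\le\epsilon_n\big)\ge e^{-n\epsilon_n^2},\label{eq:mass}\\
\Pi(S_n^c)\lesssim e^{-5n\epsilon_n^2}.\label{eq:sieve}
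\end{gather}
By stationarity, \eqref{eq:mass} is not affected by a shift of $f_0$.
By~\eqref{eq:rates}, both $\bar k_n$ and $\log n$ are $o(n\epsilon_n^2)$, and $\bar k_n\le n$.

\begin{remark}\label{rem:serra}
The hypotheses of~\cite[Theorems~1 and~2]{Serra:2026} imply~\eqref{eq:rates} to~\eqref{eq:sieve}.
There $f=\sum_{|i|\le K}Z_i\varphi_i$, the coordinates $x_i$ of $f_0$ satisfy $\sum_i(2\pi|i|)^{2\alpha}x_i^2\le M^2$ for some $\alpha\ge1$, and~\eqref{eq:rates} is assumed, with $\epsilon_n\to0$ and $n\epsilon_n^2\to\infty$.
The other hypotheses fall into two groups.

First, there are integers $k_n\le\bar k_n$ with $6M\pi^{-\alpha}\le(2k_n+1)^\alpha\epsilon_n$.
Hence $\bar k_n\to\infty$ and $\|f_0-f_{0,[k_n]}\|\le M\{2\pi(k_n+1)\}^{-\alpha}\le\epsilon_n/6$.
The probability that $K=k_n$, and the probability given $K=k_n$ that $\|f-f_{0,[k_n]}\|\le\epsilon_n/2$, are both assumed to be $\gtrsim e^{-n\epsilon_n^2/4}$.
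This gives~\eqref{eq:mass}.

Second, there are polynomially bounded $l_n,u_n,m_n\ge1$, with $l_n=o(n)$, such that, outside finitely many events of prior probability $\lesssim e^{-5n\epsilon_n^2}$,
\[
l_n^{-1}\le\tau\le u_n,\qquad K\le\bar k_n,\qquad|Z_0|\le m_n,\qquad\|f'\|\le m_n,\qquad f\in\Xi(h_n).
\]
Then $\|f\|\le2m_n$, so~\eqref{eq:sieve} holds for $a$ large enough.
\end{remark}

The first proposition concerns the signal.
The second is deterministic, and passes from the signal to its frequency and shape.

\begin{proposition}[Contraction]\label{prop:contraction}
Under~\eqref{eq:rates} to~\eqref{eq:sieve}, there is a constant $L$ such that, in probability,
\[
\Pi\big((\tau,f)\in S_n,\ |f_\tau-\theta_0|_n\le Ln^{1/2}\epsilon_n\bigm|X^{(n)}\big)\to1.
\]
\end{proposition}

\begin{proposition}[Localisation]\label{prop:localisation}
Let $\epsilon_n^2=o(h_n)$ and $L>0$.
There is a constant $C$ such that, for large $n$, every $(\tau,f)$ with $\tau\ge2/n$, $f\in\Xi(h_n)$ and $|f_\tau-\theta_0|_n\le Ln^{1/2}\epsilon_n$ satisfies
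\[
|\tau-\tau_0|\le C\epsilon_n/n\qquad\text{and}\qquad\|f-f_0\|\le C\epsilon_n.
\]
\end{proposition}

\section{An example of a prior}\label{sec:examples}

The following is the adaptive prior of~\cite[Section~5]{Serra:2026}.
The density $\pi_\tau$ is continuous, positive and bounded by a multiple of $e^{-b/\tau-b\tau}$, for some $b>0$.
The shape is $f=\sum_{|i|\le K}Z_i\varphi_i$, where $K\ge1$ and, for some $b_1,b_2>0$ and all large $k$,
\[
e^{-b_1k\log k}\le\Pi(K=k)\le e^{-b_2k\log k}.
\]
Given $K$, the $Z_i$ are independent standard normal variables conditioned on $f\in\Xi(h_n)$, with $h_n=1/\max\{4,\log n\}$.
A time shift rotates each pair $(Z_i,Z_{-i})$ and preserves $\Xi(h_n)$, so this prior is stationary.

\begin{proposition}\label{prop:example}
For this prior, every $\tau_0>0$ and every $f_0\in\mathcal{F}\cap\mathcal{W}_1$, conditions~\eqref{eq:rates} to~\eqref{eq:sieve} hold for some sequences $\bar k_n\to\infty$ and $\epsilon_n$ with $\bar k_n\epsilon_n\to0$.
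\end{proposition}

\section{Asymptotic distribution of the posterior}\label{sec:BvM}

By Section~\ref{sec:problem:origin}, the following statement is the same on $[0,n]$ and on $J$.

\begin{theorem}[Bernstein-von Mises]\label{theo:BvM}
Let the truth and the prior be as in Section~\ref{sec:problem}.
Assume~\eqref{eq:rates} to~\eqref{eq:sieve}, and
\begin{equation}\label{eq:cond}
\bar k_n\epsilon_n\to0.
\end{equation}
Then, in probability,
\begin{equation}\label{eq:BvM}
\sup_B\bigg|\Pi\big(n^{3/2}(\tau-\tau_0)\in B\bigm|X^{(n)}\big)-N\Big(\frac{\Delta_n}{\mathcal{I}_0},\frac1{\mathcal{I}_0}\Big)(B)\bigg|\to0,
\end{equation}
the supremum being over the Borel sets.
If $Q_n(\gamma)$ is the $\gamma$-quantile of the marginal posterior for $\tau$, then, for every $\gamma\in(0,1)$,
\[
\mathbb{P}\big(Q_n(\gamma/2)\le\tau_0\le Q_n(1-\gamma/2)\big)\to1-\gamma.
\]
\end{theorem}

Theorem~3 of~\cite{Serra:2026} has the same conclusions.
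Besides the assumptions of Section~\ref{sec:problem}, it requires the hypotheses in Remark~\ref{rem:serra} and $n^{1/2}\bar k_n\epsilon_n^2\to0$.
The last condition implies~\eqref{eq:cond}, since $n^{1/2}\epsilon_n\to\infty$.
So that theorem is contained in Theorem~\ref{theo:BvM}.

Combining Theorem~\ref{theo:BvM} with Proposition~\ref{prop:example} gives the following.

\begin{corollary}\label{cor:example}
For the prior of Section~\ref{sec:examples}, both conclusions of Theorem~\ref{theo:BvM} hold for every $\tau_0>0$ and every $f_0\in\mathcal{F}\cap\mathcal{W}_1$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

Condition~\eqref{eq:cond} has a simple meaning: it makes the posterior consistent for $f_0'$, and hence for the score $Df_0$.
The smoothness in Corollary~\ref{cor:example} cannot be lowered without changing the statement, since $\mathcal{I}_0$ is finite only for $f_0\in\mathcal{W}_1$.

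The brevity has two costs.
Proposition~\ref{prop:localisation} uses $f_0\in\mathcal{W}_1$ and has an implicit constant, while~\cite[Proposition~2]{Serra:2026} is explicit and needs no smoothness; this makes no difference for the theorem.
Also, the averaging argument relies on the independence of orthogonal components of Gaussian noise, so it does not carry over as it stands to other models.
As in~\cite{Serra:2026}, the results are pointwise in the truth and require a stationary prior.

\appendix

\section{Proofs for Section~\ref{sec:problem}}\label{app:problem}

\paragraph{Proof of Lemma~\ref{lemma:calculus}:}
For (i), the interval $I$ contains $\lfloor m\tau\rfloor\ge m\tau/2$ periods of $g_\tau$ and is covered by $\lceil m\tau\rceil\le2m\tau$ periods.
Each period contributes $\|g\|^2/\tau$ to the integral.

For (ii), the $j$-th derivative of $g(\tau t)$ in $\tau$ is $t^jg^{(j)}(\tau t)$.
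By (i), its norm in $L^2(J)$ is at most $(n/2)^j(2n)^{1/2}\|g^{(j)}\|\le n^{j+1/2}\|g^{(j)}\|$, for $j=1,2$.
The bounds follow from Taylor's formula with integral remainder and Minkowski's inequality.

For (iii), let $\rho$ be 1-periodic and integrable, with mean $\bar\rho$.
The function $\rho(\tau_0t)-\bar\rho$ has a periodic primitive bounded by $2\tau_0^{-1}\int_0^1|\rho|$.
Integration by parts therefore gives
\[
\bigg|\int_Jt^j\rho(\tau_0t)\,dt-\bar\rho\int_Jt^j\,dt\bigg|\lesssim n^j\int_0^1|\rho|,\qquad j=1,2.
\]
Write $v=u_{\tau_0}$ for a shape $u$, and take $j=1$ and $\rho=g'u$.
Since $\int_Jt\,dt=0$, we get $|\langle Dg,v\rangle_n|\lesssim n^{-1/2}\|g'\|\,\|u\|$, and $\|u\|\lesssim n^{-1/2}|v|_n$ by (i).
For the last claim take $j=2$ and $\rho=(f_0')^2$, and use $\int_Jt^2\,dt=n^3/12$.
\qed

\section{Proofs for Section~\ref{sec:contraction}}\label{app:contraction}

\paragraph{Proof of Proposition~\ref{prop:contraction}:}
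Write $\kappa=n\epsilon_n^2$, so that $\log n=o(\kappa)$.

\emph{The denominator.}
Let $B=\{|\tau-\tau_0|\le n^{-3/2},\ \|f-f_0\|\le\epsilon_n\}$.
By~\eqref{eq:mass}, $\Pi(B)\gtrsim n^{-3/2}e^{-\kappa}$, so $\Pi(B)\ge e^{-2\kappa}$.
On $B$, Lemma~\ref{lemma:calculus}(i) and~(ii) give
\[
|f_\tau-\theta_0|_n\le|(f-f_0)_\tau|_n+|(f_0)_\tau-\theta_0|_n\le(2\kappa)^{1/2}+\|f_0'\|\le(3\kappa)^{1/2}.
\]
By Jensen's inequality,
\[
\log\int e^\ell\,d\Pi\ge-2\kappa-\frac{3\kappa}2+\int W(f_\tau-\theta_0)\,d\Pi(\tau,f\mid B).
\]
The last integral has second moment at most $3\kappa$.
Hence $\int e^\ell\,d\Pi\ge e^{-4\kappa}$ with probability tending to one.

\emph{Outside the sieve.}
Since $\mathbb{E}e^{\ell}=1$, we have $\mathbb{E}\int_{S_n^c}e^\ell\,d\Pi=\Pi(S_n^c)\lesssim e^{-5\kappa}$.
By Markov's inequality, $\Pi(S_n^c\mid X^{(n)})\to0$ in probability.

\emph{Inside the sieve.}
Let $A=\{(\tau,f)\in S_n:|f_\tau-\theta_0|_n^2>L^2\kappa\}$.
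Through $\tau$ and the coordinates of $f$, this is a subset of the cube $[-n^a,n^a]^{2\bar k_n+2}$.
Consider the event $\sup_J|W_t|\le n$, whose probability tends to one.
On it, all first partial derivatives of $\ell$ are bounded on the cube by a fixed power of $n$, as one sees by integrating by parts in~\eqref{eq:loglik} and using $\bar k_n\le n$.
So, for a large constant $c$, the cube splits into at most $(2n^{a+c}+1)^{2\bar k_n+2}\le e^{C_1\kappa}$ deterministic cells of side at most $n^{-c}$, on each of which $\ell$ varies by at most 1.
Here we used~\eqref{eq:rates}, and $C_1$ does not depend on $L$.

Choose a point of $A$ in each cell that meets $A$.
At such a point,
\[
\mathbb{P}(\ell>-5\kappa)\le e^{5\kappa/2}\,\mathbb{E}e^{\ell/2}=\exp\Big(\frac{5\kappa}2-\frac{|f_\tau-\theta_0|_n^2}8\Big)\le e^{(5/2-L^2/8)\kappa}.
\]
If $L^2/8>C_1+5/2$, the union bound shows that $\sup_A\ell\le1-5\kappa$ with probability tending to one.
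Then $\Pi(A\mid X^{(n)})\le e^{1-\kappa}\to0$.
\qed

\paragraph{Proof of Proposition~\ref{prop:localisation}:}
The function $\omega(x)=\|f_0(\cdot+x)-f_0\|$ is continuous and 1-periodic.
It vanishes only on $\mathbb{Z}$, because $f_0\in\mathcal{F}$, and $\omega(x)/|x|\to\|f_0'\|>0$ as $x\to0$.
Hence $\omega(x)\ge c\dist(x,\mathbb{Z})$ for all $x$, for some $c>0$.

Write $\tau_0/\tau=q+x$, with $q\in\mathbb{Z}$ and $|x|\le1/2$, and let $m=\lfloor n\tau/2\rfloor$, so that $m\ge1$ and $m\ge n\tau/4$.
For $1\le j\le m$, the shift by $j/\tau$ leaves $f_\tau$ unchanged and maps $[-n/2,0]$ into $J$.
By Lemma~\ref{lemma:calculus}(i) and the triangle inequality,
\[
\frac n4\,\omega(jx)^2\le\int_{-n/2}^0\big\{\theta_0(t+j/\tau)-\theta_0(t)\big\}^2\,dt\le4|f_\tau-\theta_0|_n^2\le4L^2n\epsilon_n^2.
\]
Thus $\dist(jx,\mathbb{Z})\le\delta$ for $1\le j\le m$, where $\delta=4L\epsilon_n/c\le1/4$.
In particular $|x|\le\delta$.
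If $j<m$ and $j|x|\le\delta$, then $(j+1)|x|\le1/2$, so that $(j+1)|x|=\dist((j+1)x,\mathbb{Z})\le\delta$.
By induction $m|x|\le\delta$, and therefore
\[
|\tau_0-q\tau|=\tau|x|\le4\delta/n\lesssim\epsilon_n/n.
\]

It follows that $q\tau\ge\tau_0/2$, so $q\ge1$.
The shape $g=f_0(q\,\cdot)$ has $g_\tau=(f_0)_{q\tau}$, so Lemma~\ref{lemma:calculus}(i) and~(ii) give
\[
(n/2)^{1/2}\|f-g\|\le|f_\tau-\theta_0|_n+|\theta_0-(f_0)_{q\tau}|_n\lesssim n^{1/2}\epsilon_n.
\]
Hence $\|f-g\|\lesssim\epsilon_n$.
As $\|g-\bar g\|=\|f_0-\bar f_0\|>0$, we also have $\|f-\bar f\|\gtrsim1$.
If $q\ge2$, then $f\in\Xi(h_n)$ would give $h_n\lesssim d_q(f)^2\le\|f-g\|^2\lesssim\epsilon_n^2$, contrary to $\epsilon_n^2=o(h_n)$.
So $q=1$ and $g=f_0$, and both bounds follow.
\qed

\section{Proofs for Section~\ref{sec:examples}}\label{app:examples}

\paragraph{Proof of Proposition~\ref{prop:example}:}
Since $f_0\in\mathcal{W}_1$, the error $r_k=\|f_0-f_{0,[k]}\|\le\|(f_0-f_{0,[k]})'\|/(2\pi k)$ is $o(1/k)$.
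Let $k_n$ be the smallest integer $k\ge n^{1/4}$ with $r_k^2\le k\log n/n$.
For each $\delta>0$, the integer $\lceil\delta(n/\log n)^{1/3}\rceil$ meets both requirements for large $n$.
Hence $k_n^3\log n/n\to0$.
Put
\[
\beta=b_1+4,\qquad\epsilon_n^2=\beta k_n\log n/n,\qquad\bar k_n=\lceil20\beta/b_2\rceil k_n,\qquad a=1.
\]
Then~\eqref{eq:rates} holds, $\bar k_n\epsilon_n\to0$, and $r_{k_n}\le\epsilon_n/2$.

\emph{Condition~\eqref{eq:mass}.}
The numbers $d_p(f_0)$ are positive and tend to $\|f_0-\bar f_0\|>0$ as $p\to\infty$, so their infimum is positive.
Each $d_p$ is 1-Lipschitz and $h_n\to0$, so the ball $\{\|f-f_0\|\le\epsilon_n\}$ lies in $\Xi(h_n)$.
The conditioning can therefore only increase its mass.
Given $K=k_n$, the ball contains the cube of side $1/n$ centred at the coordinates of $f_{0,[k_n]}$.
On this cube the standard normal density is $\gtrsim(2\pi)^{-k_n}$.
The ball thus has mass $\gtrsim n^{-b_1k_n}n^{-2k_n-1}(2\pi)^{-k_n}$, which is of larger order than $n^{-\beta k_n}=e^{-n\epsilon_n^2}$.

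\emph{Condition~\eqref{eq:sieve}.}
We have $\Pi_\tau(\tau\notin[2/n,n])\lesssim e^{-bn/2}$ and, since $\log\bar k_n\ge(\log n)/4$,
\[
\Pi(K>\bar k_n)\lesssim e^{-b_2\bar k_n\log\bar k_n}\le e^{-5n\epsilon_n^2}.
\]
The prior is carried by $\Xi(h_n)$, so it remains to bound $\|f\|$ given $K=k\le\bar k_n$.
Before the conditioning, the variables $Z_j^2+Z_{-j}^2$, $1\le j\le k$, are independent with a common exponential law.
The first exceeds the sum of the others with probability $2^{1-k}$, and in that case $f\in\Xi(1/2)\subseteq\Xi(h_n)$.
Also before the conditioning, $e^{\|f\|^2/4}$ has mean $2^{k+1/2}$.
By Markov's inequality, $\Pi(\|f\|>n\mid K=k)\le4^ke^{-n^2/4}\lesssim e^{-5n\epsilon_n^2}$.
\qed

\section{Proofs for Section~\ref{sec:BvM}}\label{app:BvM}

\paragraph{Proof of Theorem~\ref{theo:BvM}:}
Write $s=n^{3/2}(\tau-\tau_0)$.
By Propositions~\ref{prop:contraction} and~\ref{prop:localisation}, for some constant $C$ the posterior probability that $(s,f)$ lies in $T_n\times G_n$ tends to one, where
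\[
T_n=\{s:|s|\le Cn^{1/2}\epsilon_n\},\qquad G_n=\{f:\deg f\le\bar k_n,\ \|f-f_0\|\le C\epsilon_n\}.
\]
In particular $\Pi_f(G_n)>0$, and it suffices to prove~\eqref{eq:BvM} for the posterior conditioned on $T_n\times G_n$.
Below, $o(1)$ denotes deterministic sequences that do not depend on $(s,f)\in T_n\times G_n$.

\emph{Splitting the noise.}
Let $V\subseteq L^2(J)$ be spanned by $\theta_0$ and the $(\varphi_i)_{\tau_0}$, $|i|\le\bar k_n$.
All its elements have period $1/\tau_0$.
For an orthonormal basis $(e_j)$ of $V$, let $\xi=\sum_jW(e_j)e_j$, so that $W(v)=\langle v,\xi\rangle_n$ for $v\in V$.
Since $\mathbb{E}|\xi|_n^2\le2\bar k_n+2=o(n\epsilon_n^2)$, the event
\[
E_n=\{|\xi|_n\le n^{1/2}\epsilon_n\}
\]
has probability tending to one.

For $f\in G_n$, the function $\Gamma=f_{\tau_0}-\theta_0$ lies in $V$, and $|\Gamma|_n\lesssim n^{1/2}\epsilon_n$ by Lemma~\ref{lemma:calculus}(i).
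Thus $\ell(\tau_0,f)=\langle\Gamma,\xi\rangle_n-|\Gamma|_n^2/2$, and the probability measure
\[
d\mu(f)\propto1_{G_n}(f)\,e^{\ell(\tau_0,f)}\,d\Pi_f(f)
\]
depends on the data only through $\xi$.

\emph{The expansion.}
For $f\in G_n$, condition~\eqref{eq:cond} gives
\[
\|f'-f_0'\|\le2\pi\bar k_n\|f-f_{0,[\bar k_n]}\|+\|(f_0-f_{0,[\bar k_n]})'\|=o(1).
\]
Hence $\|f'\|\lesssim1$ and $\|f''\|\lesssim\bar k_n$.
For $s\in T_n$, define $\Lambda$, $\Psi$ and $R$ by
\[
\Lambda=f_{\tau_s}-f_{\tau_0}=sDf+\Psi=sDf_0+R.
\]
By Lemma~\ref{lemma:calculus}(ii), $|\Psi|_n\lesssim s^2n^{-1/2}\bar k_n\lesssim|s|\bar k_n\epsilon_n$.
Since $R=sD(f-f_0)+\Psi$ and $|Df_0|_n^2\to\mathcal{I}_0$,
\begin{equation}\label{eq:norms}
|R|_n\le o(1)|s|,\qquad\big||\Lambda|_n^2-s^2\mathcal{I}_0\big|\le o(1)s^2.
\end{equation}
If $v\in V$ and $|v|_n\lesssim n^{1/2}\epsilon_n$, then Lemma~\ref{lemma:calculus}(iii) and the first bound on $|\Psi|_n$ give
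\begin{equation}\label{eq:cross}
|\langle\Lambda,v\rangle_n|+|\langle R,v\rangle_n|\lesssim\big(|s|n^{-1}+s^2n^{-1/2}\bar k_n\big)n^{1/2}\epsilon_n\le o(1)(1+s^2).
\end{equation}
Put $U(s,f)=W(\Lambda)-s\Delta_n-\langle R,\xi\rangle_n$.
By~\eqref{eq:loglik},
\[
\ell(\tau_s,f)-\ell(\tau_0,f)=s\Delta_n-\tfrac12|\Lambda|_n^2+U(s,f)+\langle R,\xi\rangle_n-\langle\Lambda,\Gamma\rangle_n.
\]
We apply~\eqref{eq:norms}, then~\eqref{eq:cross} with $v=\xi$ and $v=\Gamma$, and the continuity of $\pi_\tau$ at $\tau_0$.
This yields a deterministic sequence $\eta_n\to0$ such that $|R|_n\le\eta_n|s|$ and, on $E_n$,
\begin{equation}\label{eq:expansion}
\frac{\pi_\tau(\tau_s)}{\pi_\tau(\tau_0)}\,e^{\ell(\tau_s,f)-\ell(\tau_0,f)}=w(s)\,e^{U(s,f)+r(s,f)},\qquad|r(s,f)|\le\eta_n(1+s^2),
\end{equation}
where $w(s)=\exp(s\Delta_n-s^2\mathcal{I}_0/2)$.

For fixed $(s,f)$, the variable $U(s,f)$ is almost surely $W(R^\perp)$, where $R^\perp$ is the component of $R$ orthogonal to $V$.
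It is therefore centred normal, has standard deviation at most $\eta_n|s|$, and is \emph{independent of $\xi$}, hence of $\mu$.

\emph{Averaging over the shape.}
Let $\tilde w(s)$ be the $\mu$-integral of the left side of~\eqref{eq:expansion} for $s\in T_n$, and zero for $s\notin T_n$.
Under the conditioned posterior, $s$ has density $\tilde w/\int\tilde w$, while $w/\int w$ is the normal density in~\eqref{eq:BvM}.
The $L^1$ distance between the two is at most $2\int|\tilde w-w|/\int w$, and $\int w\ge(2\pi/\mathcal{I}_0)^{1/2}$.
So we need only show that $\int|\tilde w-w|\to0$ in probability.

Fix $M>0$, and let $E_n'=E_n\cap\{|\Delta_n|\le M\}$.
For $s\in T_n$, \eqref{eq:expansion} and $|e^y-1|\le e^{|y|}-1$ give
\[
1_{E_n'}|\tilde w(s)-w(s)|\le e^{M|s|-s^2\mathcal{I}_0/2}\int\big\{e^{|U(s,f)|+\eta_n(1+s^2)}-1\big\}\,d\mu(f).
\]
The density of $\mu$ with respect to $\Pi_f$ is a function of $f$ and $\xi$, so it is independent of $U(s,f)$.
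By Fubini's theorem, with $\zeta$ a standard normal variable,
\[
\mathbb{E}\Big[1_{E_n'}\int|\tilde w-w|\Big]\le\int_{\mathbb{R}}e^{M|s|-s^2\mathcal{I}_0/2}\Big\{1_{\{s\notin T_n\}}+\mathbb{E}e^{\eta_n|s\zeta|+\eta_n(1+s^2)}-1\Big\}\,ds.
\]
The expression in braces tends to zero for each $s$.
Since $\mathbb{E}e^{y|\zeta|}\le2e^{y^2/2}$, it is $\lesssim e^{s^2\mathcal{I}_0/4}$.
By dominated convergence, the right side tends to zero.
As $\Delta_n$ is bounded in probability and $M$ is arbitrary, this proves~\eqref{eq:BvM}.

\emph{Credible intervals.}
Let $F_n=\Pi(\tau\le\tau_0\mid X^{(n)})$, and let $\Phi$ be the standard normal distribution function.
By~\eqref{eq:BvM}, $F_n=\Phi(-\Delta_n/\mathcal{I}_0^{1/2})+o_P(1)$, which converges in distribution to the uniform law on $[0,1]$.
The marginal posterior for $\tau$ has no atoms.
Hence the event $\{Q_n(\gamma/2)\le\tau_0\le Q_n(1-\gamma/2)\}$ lies between $\{\gamma/2<F_n<1-\gamma/2\}$ and $\{\gamma/2\le F_n\le1-\gamma/2\}$, and its probability tends to $1-\gamma$.
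\qed

\end{document}
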